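\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sym}{\mathrm{Sym}^2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\begin{document}

\title[Determination of Maass forms from few central values]{Determination of Maass forms from few\\ central values of Rankin-Selberg $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Hecke-Maass cusp forms $f$ of full level with spectral parameter at most $\Lambda$. We show that almost all of them are determined by the central values $L(1/2,f\otimes h)$, where the spectral parameter of the Maass form $h$ is at most a fixed power of $\log\Lambda$. We also show that the twists with spectral parameter at most $\Lambda^{16/35+\delta}$ determine all of them apart from a number of exceptions that is bounded independently of $\Lambda$. Both results are unconditional.
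\end{abstract}

\maketitle

\section{Introduction}

Luo and Ramakrishnan \cite{LR} discovered that a modular form can be recognised from the central values of its quadratic twists, and Chinta and Diaconu \cite{CD} carried this over to $GL(3)$. Luo \cite{Luo1} replaced the characters by cusp forms of growing level, and Ganguly, Hoffstein and Sengupta \cite{GHS} by cusp forms of growing weight. Each of these theorems uses infinitely many twists.

The question of how many twists are really needed was taken up by Munshi \cite{M}, and for Maass forms by Munshi and Sengupta \cite{MS}. They proved that a Hecke-Maass form $f$ of full level with spectral parameter $t_f\leq\Lambda$ is determined by the values $L(\frac12,f\otimes h)$ with $t_h\ll\Lambda^{3+4\theta+\delta}$, where $\theta\leq\frac7{64}$ is an exponent towards the Ramanujan conjecture. Hoffstein, Lee and Nastasescu \cite{HLN} sharpened this and allowed arbitrary level, the range remaining a power of $\Lambda$. One expects far fewer twists to suffice. For holomorphic forms of full level, Jin \cite{Jin} has recently shown that six fixed quadratic twists are enough. His argument is $2$-adic and has no known counterpart for Maass forms.

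Our purpose is to show that for almost all Maass forms a power of $\log\Lambda$ can replace the power of $\Lambda$, and that for essentially all of them an exponent below $\frac12$ is admissible. Let $\cB(X)$ be the set of normalized Hecke-Maass cusp forms for $SL_2(\mathbb Z)$, even or odd, with spectral parameter at most $X$. Thus $\#\cB(X)\sim X^2/12$. Put
$$
v_T(f)=\bigl(L(\tfrac12,f\otimes h)\bigr)_{h\in\cB(T)}.
$$
We say that $f\in\cB(\Lambda)$ is \emph{determined at height $T$} if $v_T(f)$ is not a scalar multiple of $v_T(g)$ for any other $g\in\cB(\Lambda)$. Let $E(\Lambda,T)$ be the number of forms in $\cB(\Lambda)$ which are not determined at height $T$. It is non-increasing in $T$.

\begin{theorem}\label{t1}
There is an absolute constant $A$ such that for $2\leq T\leq\Lambda$ and $\varepsilon>0$,
$$
E(\Lambda,T)\ll_\varepsilon \Lambda^2\,T^{-2+\varepsilon}(\log\Lambda)^A .
$$
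In particular, the proportion of forms in $\cB(\Lambda)$ determined at height $(\log\Lambda)^A$ tends to $1$.
\end{theorem}

\begin{theorem}\label{t2}
For every $\delta>0$ there is a constant $C(\delta)$ such that for all $\Lambda\geq2$,
$$
E\bigl(\Lambda,\Lambda^{16/35+\delta}\bigr)\leq C(\delta).
$$
\end{theorem}

The proof of Theorem \ref{t1} needs the central values only to the nearest integer, and for such data a power of the logarithm is the true order.

\begin{corollary}\label{c1}
If $T=(\log\Lambda)^A$, all but $o(\Lambda^2)$ forms $f\in\cB(\Lambda)$ are distinguished from the other members of $\cB(\Lambda)$ by the integer parts of the entries of $v_T(f)$. If $T=(\log\Lambda)^a$ with fixed $a<\frac12$, only $o(\Lambda^2)$ forms are so distinguished.
\end{corollary}

The exponent $\frac12$ is a natural barrier. Below it there are fewer twists than forms with $\Lambda-1\leq t_f\leq\Lambda$, so the vectors $v_T(f)$ are linearly dependent even within a unit window. Also, the available bound for the continuous spectrum in the first moment then exceeds the main term. The exceptions in Theorem \ref{t2} arise only from possible zeros of $L(s,\Sym f)$ or $L(s,f\otimes g)$ within $O_\delta(1/\log\Lambda)$ of the line $\re s=1$. A uniform zero-free half-plane for these functions would remove them for large $\Lambda$. We cannot remove them unconditionally, and we claim no new bound valid for every form.

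As in the works cited above, we recover Hecke eigenvalues from a twisted first moment. Three further ingredients enter. First, outside a very small set, two forms are already far apart at small primes. This is in the tradition of Linnik's theorem on the least non-residue, which Duke and Kowalski \cite{DK} adapted to automorphic forms (see also \cite{JL}). We apply the density theorem of Thorner and Zaman \cite{TZ} to Ramakrishnan's $GL(4)$ lifts \cite{R}, which treats all pairs at once. Second, for Theorem \ref{t1} we evaluate a very short moment over $h$ by applying the large sieve in $f$. Third, for Theorem \ref{t2} we remove the continuous spectrum by combining the Hecke operators at three consecutive primes. This is a variant of a device of Lindenstrauss and Venkatesh \cite{LV}. It brings us exactly to the exponent $\frac12$, and cancellation in a trilinear exponential sum takes us beyond.

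\section{Preliminaries}

Throughout, $\Lambda$ is large and $\cL=\log\Lambda$. The Hecke eigenvalues $\lambda_f(n)$ are real, and we set $\lambda_f(-n)=\pm\lambda_f(n)$ according as $f$ is even or odd. One has $t_f>3$. The local parameters at $p$ are at most $p^{7/64}$ in modulus \cite{KS}, and by \cite{Iw}
\begin{equation}\label{rs}
\sum_{n\leq x}\lambda_f(n)^2\ll_\varepsilon x\,t_f^\varepsilon\qquad(x\geq1).
\end{equation}
The function $L(s,f\otimes h)=\zeta(2s)\sum_{n\geq1}\lambda_f(n)\lambda_h(n)n^{-s}$ is entire, except for a simple pole at $s=1$ when $f=h$. Its product with
$$
\gamma_{f,h}(s)=\pi^{-2s}\prod_{\pm,\pm}\Gamma\Bigl(\frac{s+\kappa\pm it_f\pm it_h}2\Bigr)
$$
is invariant under $s\mapsto1-s$. Here $\kappa=0$ if $f$ and $h$ have the same parity, and $\kappa=1$ otherwise.

Let $\alpha_f=2/L(1,\Sym f)$. We use the spectral large sieve \cite[Theorem 7.24]{IK},
\begin{equation}\label{ls}
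\sum_{f\in\cB(X)}\alpha_f\Bigl|\sum_{n\leq N}a_n\lambda_f(n)\Bigr|^2\ll(X^2+N\log2N)\sum_{n\leq N}|a_n|^2,
\end{equation}
and Luo's theorem \cite{Luo2} on the moments of $L(1,\Sym f)$, in the form
\begin{equation}\label{luo}
\sum_{f\in\cB(X)}\alpha_f^{-r}\ll_rX^2\qquad(r=1,2,\dots).
\end{equation}

Write $\eta_t(n)=\sum_{ab=n}(a/b)^{it}$, $\mathrm d^*t=t\tanh(\pi t)\dd t$, and
$$
\mathbf J_t(x)=\frac{\pi i}{\sinh\pi t}\bigl(J_{2it}(x)-J_{-2it}(x)\bigr)=2\int_{\mathbb R}\cos(x\cosh\xi)e^{2it\xi}\dd\xi .
$$
By the second derivative test, $\mathbf J_t(x)\ll x^{-1/2}$ uniformly for real $t$. We need the Kuznetsov formula summed over both parities (see \cite[Chapter 2]{Mo}).

\begin{lemma}\label{kuz}
Let $k$ be even and entire, with $k(t)\ll e^{-|t|}$ in every horizontal strip. For $m,\ell\geq1$,
\begin{multline*}
\sum_h\alpha_hk(t_h)\lambda_h(m)\lambda_h(\ell)+\frac1\pi\int_{\mathbb R}\frac{k(t)\eta_t(m)\eta_t(\ell)}{|\zeta(1+2it)|^2}\dd t\\
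=\delta_{m,\ell}\frac{\hat k(0)}{\pi^2}+\sum_{c\geq1}\frac{S(m,\ell;c)}c\,k^+\Bigl(\frac{4\pi\sqrt{m\ell}}c\Bigr),
\end{multline*}
where $\hat k(\xi)=\int_{\mathbb R}k(t)e^{2it\xi}\dd^*t$ and
\begin{equation}\label{kplus}
k^+(x)=\frac1{\pi^2}\int_{\mathbb R}\mathbf J_t(x)k(t)\dd^*t=\frac2{\pi^2}\int_{\mathbb R}\hat k(\xi)\cos(x\cosh\xi)\dd\xi .
\end{equation}
\end{lemma}

Next is the Voronoi formula (see \cite[Appendix A]{KMV}), after a change of variable.

\begin{lemma}\label{vor}
Let $\mu=t_f$. Put $H_n(x)=\mathbf J_\mu(x\sqrt n)$ for $n>0$, and $H_n(x)=4\cosh(\pi\mu)K_{2i\mu}(x\sqrt{|n|})$ for $n<0$. For $(a,c)=1$ and $F\in C_c^\infty(0,\infty)$,
$$
\sum_{m\geq1}\frac{\lambda_f(m)}{\sqrt m}e\Bigl(\frac{am}c\Bigr)F\Bigl(\frac{4\pi\sqrt m}c\Bigr)=\frac1{2\pi}\sum_{n\neq0}\lambda_f(n)e\Bigl(-\frac{\bar an}c\Bigr)\int_0^\infty F(x)H_n(x)\dd x .
$$
\end{lemma}

Our spectral weight depends on a parameter $U\geq2$ and a fixed integer $B\geq10$:
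\begin{equation}\label{w}
w(t)=e^{-t^2/U^2}\prod_{j=1}^B\frac{t^2+(j-\frac12)^2}{U^2}.
\end{equation}

\begin{lemma}\label{what}
We have $\hat w(0)\asymp U^2$ and $\hat w(\xi)\ll U^2(1+U|\xi|)^{-2B}e^{-2B|\xi|}$. In particular $\int|\hat w|\ll U$. Moreover $\int\hat w(\xi)e^{2j\xi}\dd\xi=0$ for all integers $|j|<B$.
\end{lemma}

\begin{proof}
The first claim is clear. The function $w_1(t)=t\tanh(\pi t)w(t)$ is holomorphic for $|\im t|<B+\frac12$. On the lines $\im t=\pm B$ it satisfies $\int|w_1^{(r)}|\ll U^{2-r}$ for $r\leq2B$. Shifting to one of these lines and integrating by parts gives the bound. By Fourier inversion the last integral equals $\pi w_1(ij)=0$.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

We deduce the theorems from three propositions. Fix a smooth $\phi\geq0$ supported in $[\frac12,1]$ with $\int\phi=1$. For $y\geq2$ and functions $a,b$ on the primes, put
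$$
\langle a,b\rangle=\sum_p\frac{\log p}{p\log y}\,\phi\Bigl(\frac{\log p}{\log y}\Bigr)a(p)\overline{b(p)},\qquad\|a\|^2=\langle a,a\rangle .
$$
The weight attached to $p$ is $O_\phi(1/p)$. The first proposition says that, with few exceptions, the $\lambda_f$ are nearly orthonormal.

\begin{proposition}\label{p1}
There is a constant $C=C(\phi)$ with the following property. Let $\Lambda$ be large in terms of $\phi$, let $\cL^C\leq y\leq\Lambda$, and put $u=\cL/\log y$. Then there is a set $\mathcal Z$ of at most $(2u)^{Cu}$ forms such that
$$
|\langle\lambda_f,\lambda_g\rangle-\delta_{f,g}|\leq\tfrac1{10}\qquad\text{for all }f,g\in\cB(\Lambda)\setminus\mathcal Z .
$$
Also $\|\lambda_f^2\|^2\ll_\phi u$ for every $f\in\cB(\Lambda)$.
\end{proposition}

The other two recover $\lambda_f(p)$ by applying to $v_T(f)$ a linear form which does not depend on $f$.

\begin{proposition}\label{p2}
Let $\cL^2\leq T\leq\Lambda^{0.49}$. For primes $p\leq T/\cL$ there are linear forms $S_p$ on $\mathbb C^{\cB(T)}$ and numbers $W_f(p)=2\log t_f+O(\log p)$ such that
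\begin{equation}\label{p2a}
\sum_{\Lambda/T<t_f\leq\Lambda}\alpha_f\Bigl|S_p(v_T(f))-\frac{\lambda_f(p)}{\sqrt p}W_f(p)\Bigr|^2\ll\frac{\Lambda^2}{T^2}\cL^{O(1)}.
\end{equation}
Furthermore, for $v\in\mathbb C^{\cB(T)}$ and $h\in\cB(T)$,
\begin{equation}\label{p2b}
\sum_{p\leq T/\cL}|S_p(v)|^2\ll\|v\|_\infty^2,\qquad
\sum_{\Lambda/T<t_f\leq\Lambda}\alpha_fL(\tfrac12,f\otimes h)^2\ll\Lambda^2T\cL^{O(1)}.
\end{equation}
All implied constants are absolute.
\end{proposition}

For an odd prime $p$ let $p_-<p<p_+$ be the neighbouring primes.

\begin{proposition}\label{p3}
Let $0<\delta<\frac1{100}$, $T=\Lambda^{16/35+2\delta}$ and $P=\Lambda^{\delta/100}$. Call $p$ \emph{close} if $p_+-p_-\leq P$. There are linear forms $R_p$ on $\mathbb C^{\cB(T)}$ and real numbers $d_f\geq\frac{16}{35}\cL-O_\delta(1)$ such that
$$
\sum_{\substack{L<p\leq2L\\ p\ \mathrm{close}}}\bigl|R_p(v_T(f))-\lambda_f(p)(d_f-\log p)\bigr|\ll_\delta L\Lambda^{-\delta}
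$$
for every $f\in\cB(\Lambda)$ and $\Lambda^{12/35-\delta}\leq L\leq\Lambda^{12/35}$.
\end{proposition}

Both theorems use the following remark. Suppose that $v_T(f)$ and $v_T(g)$ are linearly independent for any two distinct $f,g\in\cB(\Lambda)\setminus\mathcal E$. Then
\begin{equation}\label{count}
E(\Lambda,T)\leq2\,\#\mathcal E.
\end{equation}
Indeed, if $f\notin\mathcal E$ is not determined, then $v_T(f)$ is a multiple of $v_T(g)$ for some $g\in\mathcal E$, and each $g$ serves at most one such $f$.

\begin{proof}[Proof of Theorem \ref{t2}]
It suffices to take $\delta$ and $T$ as in Proposition \ref{p3}, with $\Lambda$ large in terms of $\delta$. Choose $\phi$ supported in $[1-\delta,1]$ and $y=\Lambda^{12/35}$. Then $\#\mathcal Z\ll_\delta1$ in Proposition \ref{p1}.

Let $\lambda_g^\flat(p)=\lambda_g(p)$ if $p$ is close and $|\lambda_g(p)|\leq P$, and let $\lambda_g^\flat(p)=0$ otherwise. Only $O(L/P)$ primes in $(L,2L]$ are not close. So by Cauchy's inequality and the bound for $\|\lambda_g^2\|$,
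$$
\|\lambda_g-\lambda_g^\flat\|^2\ll_\delta P^{-2}+(\cL/P)^{1/2}=o(1).
$$
Define the linear form $\Theta_g(v)=\langle R(v),\lambda_g^\flat\rangle$, where $R(v)$ is the function $p\mapsto R_p(v)$. Put $m_f=d_f-\log y$, so that $m_f\geq\cL/10$. For $y^{1-\delta}\leq p\leq y$ the ratio $(d_f-\log p)/m_f$ lies in $[1,1+4\delta]$. Hence Proposition \ref{p3} gives, for $f,g\notin\mathcal Z$,
$$
\Bigl|\frac{\Theta_g(v_T(f))}{m_f}-\langle\lambda_f,\lambda_g^\flat\rangle\Bigr|\leq4\delta\|\lambda_f\|\|\lambda_g\|+O_\delta(P\Lambda^{-\delta}).
$$
Therefore $\Theta_g(v_T(f))/m_f$ is within $\frac15$ of $\delta_{f,g}$. For $f\neq g$, the values of $\Theta_f,\Theta_g$ at $v_T(f),v_T(g)$ thus form a non-singular matrix. Now apply \eqref{count} with $\mathcal E=\mathcal Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix $\phi$, let $C$ be as in Proposition \ref{p1}, and take $y=\cL^C$. Then $\#\mathcal Z\leq\cL^{Cu}=\Lambda$. For $T\leq\cL^{C+2}$ the theorem is trivial once $A\geq2C+4$. For $T\geq\Lambda^{0.49}$ it follows from Theorem \ref{t2}. Suppose that $T$ lies in between.

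Let $\mathcal E_1$ be the set of $f$ with $\Lambda/T<t_f\leq\Lambda$ and
$$
\sum_{p\leq y}\bigl|S_p(v_T(f))-p^{-1/2}\lambda_f(p)W_f(p)\bigr|^2>1 .
$$
By H\"older's inequality, \eqref{p2a} and \eqref{luo}, for any integer $r\geq2$,
$$
\#\mathcal E_1\leq\Bigl(\sum_{f\in\mathcal E_1}\alpha_f\Bigr)^{1-\frac1r}\Bigl(\sum_{f\in\cB(\Lambda)}\alpha_f^{1-r}\Bigr)^{\frac1r}\ll_r\Lambda^2T^{-2+\frac2r}\cL^{A},
$$
with $A$ absolute. The set $\mathcal E=\mathcal E_1\cup\mathcal Z\cup\cB(\Lambda/T)$ obeys the same bound.

For $f\notin\mathcal E$ put $x_f(p)=\sqrt p\,S_p(v_T(f))$. Then $\|x_f-(2\log t_f)\lambda_f\|\ll\log\cL$, while $2\log t_f\geq\cL$. By Proposition \ref{p1}, for distinct $f,g\notin\mathcal E$ and all scalars $a,b$,
\begin{equation}\label{sep}
\|ax_f+bx_g\|\gg(|a|+|b|)\cL .
\end{equation}
So $v_T(f)$ and $v_T(g)$ are linearly independent, and \eqref{count} finishes the proof.
\end{proof}

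\begin{proof}[Proof of Corollary \ref{c1}]
Let $T=\cL^A$. By \eqref{sep} and the first bound in \eqref{p2b}, we have $\|v_T(f)-v_T(g)\|_\infty\gg\cL$ for distinct $f,g\notin\mathcal E$. Their vectors of integer parts therefore differ, and we count as in \eqref{count}.

For the second claim use the second bound in \eqref{p2b} with $T=\cL^2$, together with \eqref{luo}. It shows that all but $o(\Lambda^2)$ forms have $|L(\frac12,f\otimes h)|\leq\cL^{O(1)}$ for every $h\in\cB(\cL^2)$. For these forms the integer parts with $t_h\leq\cL^a$ give at most $\exp(O(\cL^{2a}\log\cL))=\Lambda^{o(1)}$ different vectors.
\end{proof}

\section{Orthogonality of Fourier coefficients at small primes}

Here we prove Proposition \ref{p1}. A form of full level is not dihedral, and two distinct such forms are not twists of each other. Hence $\Sym f$ is cuspidal on $GL(3)$ by \cite{GJ}, and for $f\neq g$ the product $f\boxtimes g$ is cuspidal on $GL(4)$ by \cite[Theorem M]{R}. For $f,g\in\cB(\Lambda)$ their analytic conductors are $O(\Lambda^4)$.

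By multiplicity one for $SL(2)$ \cite{R}, $\Sym f$ determines $f$. The exterior square of the local parameters of $f\boxtimes g$ gives those of $\Sym f\boxplus\Sym g$. So by the uniqueness of isobaric decompositions \cite{JS}, $f\boxtimes g$ determines the pair $\{f,g\}$.

Let $\Pi$ be one of these representations, and let $a_\Pi(p^j)$ be the sum of the $j$-th powers of its local parameters at $p$. By \cite[Sections 2 and 3]{ST} and the usual count of zeros, for $r>0$ we have
\begin{equation}\label{st}
\sum_p\frac{|a_\Pi(p)|^2\log p}{p^{1+r}}\ll\frac1r+\cL,\qquad\#\{\rho:|\rho-1|\leq r\}\ll1+r\log(\Lambda+r).
\end{equation}
Here $\rho$ runs over all zeros of $L(s,\Pi)$, including the trivial ones, which lie in $\re s\leq0$. Since $\lambda_f(p)^2=1+a_{\Sym f}(p)$, the first bound with $r=1/\log y$ gives $\|\lambda_f^2\|^2\ll u$.

Put $\tilde\phi(z)=\int\phi(x)e^{zx}\dd x$. For $\re z\leq0$ this is $O(e^{\re z/2}(1+|z|)^{-3})$. The explicit formula reads
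$$
\sum_{p,\,j\geq1}\frac{a_\Pi(p^j)\log p}{p^j\log y}\,\phi\Bigl(\frac{j\log p}{\log y}\Bigr)=-\sum_\rho\tilde\phi\bigl((\rho-1)\log y\bigr).
$$
The terms with $j\geq2$ contribute $o(1)$, because $|a_\Pi(p^j)|\leq4p^{7j/32}$. By \eqref{st},
$$
\sum_\rho(1+|\rho-1|\log y)^{-2}\ll u .
$$
Let $C_1$ be a large constant and $\beta=2\log(C_1u)/\log y$. If $C$ is large then $\beta\leq\frac12$. Call $\Pi$ exceptional if $L(s,\Pi)$ vanishes somewhere in $\re s>1-\beta$, $|\im s|\leq\Lambda$. For non-exceptional $\Pi$ we obtain
$$
\langle a_\Pi,1\rangle\ll u(y^{-\beta/2}+\Lambda^{-1})+o(1)=C_1^{-1}+o(1).
$$
Now $\langle1,1\rangle=1+o(1)$ by the prime number theorem, and $\lambda_f(p)\lambda_g(p)=a_{f\boxtimes g}(p)$. So for $C_1$ large the required inequalities hold, with $\mathcal Z$ the set of forms occurring in some exceptional $\Pi$.

It remains to count these. Let $N_\Pi(\sigma,H)$ be the number of zeros with $\re\rho>\sigma$ and $|\im\rho|\leq H$. Theorem 1.2 of \cite{TZ} states that
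$$
\sum_\Pi N_\Pi(\sigma,H)\ll_n(QH)^{10^7n^4(1-\sigma)}\qquad(Q,H\geq1,\ 0\leq\sigma\leq1),
$$
where $\Pi$ runs over the unitarily normalized cuspidal representations of $GL(n)$ over $\mathbb Q$ of analytic conductor at most $Q$. Each exceptional $\Pi$ accounts for at most two forms. Hence $\#\mathcal Z\ll\Lambda^{O(\beta)}=(C_1u)^{O(u)}$, and Proposition \ref{p1} follows.

\section{Twisted first moment: On average over the form}

This section proves Proposition \ref{p2}. Take $B=10$ and $U=T/\cL$ in \eqref{w}, and define
$$
S_p(v)=\frac{\pi^2}{\hat w(0)}\sum_{h\in\cB(T)}\alpha_hw(t_h)\lambda_h(p)v_h .
$$
From \eqref{ls}, a dyadic decomposition in $t_h$, and duality, we get
\begin{equation}\label{dual}
\sum_{n\leq N}\Bigl|\sum_{h\in\cB(T)}\alpha_hw(t_h)\lambda_h(n)v_h\Bigr|^2\ll(U^2+N\log2N)\sum_{h\in\cB(T)}\alpha_hw(t_h)|v_h|^2 .
\end{equation}
Likewise $\sum\alpha_hw(t_h)(1+\lambda_h(p)^2)\ll U^2$ for $p\leq U$. These give the first bound in \eqref{p2b}.

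Fix $p\leq U$, and let $\Delta(n)=S_p((\lambda_h(n))_h)-\delta_{n,p}$. We claim that
\begin{equation}\label{Delta}
\sum_{n\leq N}|\Delta(n)|^2\ll NU^{-2}(\log N\Lambda)^7\qquad(N\geq1).
\end{equation}
For $N\geq U^2$ this follows from \eqref{dual}, taking $v_h=\lambda_h(p)$. For $n\leq U^2$ we apply Lemma \ref{kuz}. The forms with $t_h>T$ contribute $O(1)$, and the continuous spectrum contributes $O(\tau(n)U\cL^2)$. Since $\int\hat w=0$, formula \eqref{kplus} gives
$$
w^+(x)\ll x\int|\hat w(\xi)|(\cosh\xi-1)\dd\xi\ll x/U .
$$
By Weil's bound the Kloosterman term is then $O(p\sqrt n/U)=O(U)$. Thus $\Delta(n)\ll\tau(n)\cL^2/U$, which proves \eqref{Delta}.

For $G$ holomorphic and of at most exponential growth in $0<\re s\leq1$, write
$$
V[G](n)=\frac1{\pi i}\int_{(1)}\zeta(1+2s)G(s)n^{-s}e^{s^2}\frac{\dd s}s .
$$

\begin{lemma}\label{vls}
Let $2\leq Y\leq\Lambda$. Suppose $\sum_{n\leq N}|a_n|^2\ll K^2N(\log N\Lambda)^7$ for all $N\geq1$. Suppose also that $G_f(s)\ll Y^{2\re s}e^{O(|s|)}$ in $0<\re s\leq1$, uniformly for $Y<t_f\leq2Y$. Then
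$$
\sum_{Y<t_f\leq2Y}\alpha_f\Bigl|\sum_{n\geq1}\frac{a_n\lambda_f(n)}{\sqrt n}V[G_f](n)\Bigr|^2\ll K^2Y^2\cL^{O(1)} .
$$
\end{lemma}

\begin{proof}
Split the inner sum into blocks $N\leq n<2N$. Move the contour to $\re s=\sigma$, where $\sigma=1/\cL$ if $N\leq Y^2$ and $\sigma=1$ otherwise. By Minkowski's inequality and \eqref{ls}, the norm of a block in $\ell^2(\alpha_f)$ is
$$
\ll\cL^2(Y^2/N)^\sigma(Y^2+N\log2N)^{1/2}K(\log N\Lambda)^{7/2}.
$$
Summing over $N=1,2,4,\dots$ gives the lemma.
\end{proof}

Let $\Lambda/T\leq Y\leq\Lambda$, $Y<t_f\leq2Y$ and $t_h\leq T$. Then $t_h\leq t_f/2$, so $f\neq h$. The functional equation gives
\begin{equation}\label{afe}
L(\tfrac12,f\otimes h)=\sum_{n\geq1}\frac{\lambda_f(n)\lambda_h(n)}{\sqrt n}V[G_{f,h}](n),\qquad G_{f,h}(s)=\frac{\gamma_{f,h}(\frac12+s)}{\gamma_{f,h}(\frac12)} .
\end{equation}
For $0<\re s\leq1$ and $|s|\leq\sqrt Y$, Stirling's formula yields
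$$
G_{f,h}(s)=\Bigl(\frac{t_f^2-t_h^2}{4\pi^2}\Bigr)^s\Bigl(1+O\Bigl(\frac{(1+|s|)^3}{Y^2}\Bigr)\Bigr),
$$
the terms of order $1/Y$ cancelling between opposite signs. For larger $|s|$ it gives $G_{f,h}(s)\ll Y^{O(1)}e^{O(|s|)}\ll Y^{-2}e^{O(|s|)}$. So with $G_f(s)=(t_f/2\pi)^{2s}$ we have, throughout the strip,
$$
G_{f,h}(s)-G_f(s)\ll(T/Y)^2\,Y^{2\re s}e^{O(|s|)}.
$$
Lemma \ref{vls} with $a_n=\lambda_h(n)$, together with \eqref{rs}, now gives the second bound in \eqref{p2b}.

The same lemma shows that replacing $G_{f,h}$ by $G_f$ in \eqref{afe} causes, for each $h$, an error of $\ell^2(\alpha_f)$-norm $\ll T^{2+\varepsilon}Y^{-1}\cL^{O(1)}$. Since $Y\geq\Lambda/T$ and $T\leq\Lambda^{0.49}$, this is $\ll\Lambda T^{-1}\cL^{O(1)}$. The coefficients of $S_p$ have bounded $\ell^1$-norm. So up to an error of the same size, $S_p(v_T(f))$ equals
$$
\frac{\lambda_f(p)}{\sqrt p}V[G_f](p)+\sum_{n\geq1}\frac{\Delta(n)\lambda_f(n)}{\sqrt n}V[G_f](n).
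$$
By \eqref{Delta} and Lemma \ref{vls}, the last sum has norm $\ll YT^{-1}\cL^{O(1)}$. Shifting the contour past $s=0$ gives $W_f(p):=V[G_f](p)=\log(t_f^2/p)+O(1)$. Summation over dyadic $Y$ completes the proof of Proposition \ref{p2}.

\section{Twisted first moment: An exact formula}

The remaining sections prove Proposition \ref{p3}. Fix $f$ and write $\mu=t_f$. For $\ell\geq1$ and $\nu\geq0$, put $k(t)=w(t)\cos(\nu t)$ and
$$
\mathcal M(\ell,\nu)=\sum_h\alpha_hk(t_h)\lambda_h(\ell)L(\tfrac12,f\otimes h)+\frac1\pi\int_{\mathbb R}k(t)\eta_t(\ell)\frac{|L(\frac12+it,f)|^2}{|\zeta(1+2it)|^2}\dd t .
$$
Exact formulae for such moments go back to Kuznetsov and Motohashi \cite{Mo} when $f$ is an Eisenstein series; for cusp forms see \cite{HLN}. We derive a version with elementary kernels.

\begin{lemma}\label{exact}
Let $D(t)=\sum_\pm\re\frac{\Gamma'}\Gamma(\frac12+i(t\pm\mu))$. For $n\neq0$ and $X>0$, put
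$$
F_n(X)=\frac1{\sqrt{X-n}}\cos\Bigl(2\mu\log\frac{\sqrt X+\sqrt{X-n}}{\sqrt{|n|}}\Bigr)
$$
if $X>n$, and $F_n(X)=0$ otherwise. Then $\mathcal M=\mathcal D+\frac2{\pi^2}(\mathcal J+\mathcal K)$, where
$$
\mathcal D(\ell,\nu)=\frac{\lambda_f(\ell)}{\pi^2\sqrt\ell}\int_{\mathbb R}k(t)\bigl(D(t)+2\gamma-\log(4\pi^2\ell)\bigr)\dd^*t,
$$
$\gamma$ is Euler's constant, and $\mathcal J(\ell,\nu)$, $\mathcal K(\ell,\nu)$ are the parts with $n>0$, $n<0$ respectively of
\begin{equation}\label{od}
\sum_{n\neq0,\ell}\lambda_f(n)\tau(|\ell-n|)\int_{\mathbb R}\hat w(\xi)\,F_n\bigl(\ell\cosh^2(\xi+\tfrac\nu2)\bigr)\dd\xi .
\end{equation}
\end{lemma}

\begin{proof}
In this proof implied constants may depend on $f$, $\ell$ and $k$. We have $k^+(x)=\frac{2i}\pi\int tk(t)J_{2it}(x)(\cosh\pi t)^{-1}\dd t$. Moving the contour to $\im t=-B$ shows that $(k^+)^{(j)}(x)\ll x^{2B-j}$ for $x\leq1$. For $x\geq1$, stationary phase in \eqref{kplus} gives
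$$
k^+(x)=x^{-1/2}\sum_\pm e^{\pm ix}A_\pm(x),\qquad A_\pm^{(j)}(x)\ll x^{-j}.
$$
Put
$$
I_n(z)=\int_0^\infty k^+(x\sqrt\ell)H_n(x)x^{-z}\dd x,\qquad\Omega=\frac{\mathrm d^2}{\mathrm dx^2}+\frac1x\frac{\mathrm d}{\mathrm dx}+\frac{4\mu^2}{x^2}+\ell .
$$
The integral is holomorphic for $0<\re z<B$. For $n\neq\ell$ it converges as an improper integral for $-\frac14<\re z<B$. The operator $\Omega$ is symmetric with respect to $x\dd x$, and $\Omega H_n=(\ell-n)H_n$. Each application of $\Omega$ to $x^{-1-z}k^+(x\sqrt\ell)$ gains a factor $1/x$ at infinity. Since $H_n\ll1$, two such integrations by parts give
\begin{equation}\label{In}
I_n(z)\ll(\ell-n)^{-2}\qquad(n\neq\ell),
\end{equation}
locally uniformly in $-\frac14<\re z<B$.

Let $B-1<\re z<B$. Multiply the formula of Lemma \ref{kuz} by $\zeta(1+z)\lambda_f(m)m^{-(1+z)/2}$ and sum over $m$. The left side becomes a function $\mathcal M_z$, given by the definition of $\mathcal M$ with the $L$-values replaced by $L(s,f\otimes h)$ and $L(s+it,f)L(s-it,f)$ at $s=\frac{1+z}2$. It is holomorphic for $z\neq1$, and $\mathcal M_0=\mathcal M(\ell,\nu)$.

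On the right side we open the Kloosterman sums and apply Lemma \ref{vor} to $F(x)=x^{-z}k^+(x\sqrt\ell)$. A dyadic partition justifies this, because $F$ and its first four derivatives are $O(\min(x,1/x)^5)$. The Kloosterman sums turn into Ramanujan sums $S(\ell-n,0;c)$. Now
$$
\zeta(1+z)\sum_{c\geq1}S(q,0;c)c^{-1-z}=\sigma_{-z}(q):=\sum_{d\mid q}d^{-z},
$$
which also holds for $q=0$, with $\sigma_{-z}(0)=\zeta(z)$. Hence
\begin{equation}\label{Mz}
\mathcal M_z=\frac{\zeta(1+z)\lambda_f(\ell)\hat k(0)}{\pi^2\ell^{(1+z)/2}}+\frac{(4\pi)^z}{2\pi}\sum_{n\neq0}\lambda_f(n)\sigma_{-z}(\ell-n)I_n(z).
\end{equation}
By \eqref{In}, the sum over $n\neq\ell$ is holomorphic for $-\frac14<\re z<B$. So \eqref{Mz} remains valid for $0<z<\frac12$, and we let $z\to0$.

For the term $n=\ell$ we use the Weber-Schafheitlin integral \cite[6.574.2]{GR}. For real $t$, with $a=t+\mu$ and $b=t-\mu$, it states that
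$$
\int_0^\infty J_{2it}(x)J_{2i\mu}(x)\frac{\dd x}{x^z}=\frac{2^{-z}\,\Gamma(z)\,\Gamma(\frac{1-z}2+ia)}{\Gamma(\frac{1+z}2+ia)\Gamma(\frac{1+z}2+ib)\Gamma(\frac{1+z}2-ib)} .
$$
Expanding at $z=0$ and combining the four choices of signs of $t$ and $\mu$, we find
$$
\int_0^\infty\mathbf J_t(x)\mathbf J_\mu(x)\frac{\dd x}{x^z}=4\pi\Bigl(\frac1z-\gamma-\log2-D(t)\Bigr)+O(z).
$$
By Stirling's formula the error stays $O(z)$ after integration against $k(t)\dd^*t$. Also $2\zeta(z)=-1-z\log2\pi+O(z^2)$. So the first term of \eqref{Mz} and the term $n=\ell$ are $\lambda_f(\ell)/(\pi^2\sqrt\ell)$ times the integrals against $k(t)\dd^*t$ of
$$
\frac1z+\gamma-\log\sqrt\ell\qquad\text{and}\qquad-\frac1z+\gamma-\log(4\pi^2\sqrt\ell)+D(t)
$$
respectively, up to $O(z)$. Their sum tends to $\mathcal D$.

For $n\neq\ell$ we claim that
\begin{equation}\label{In0}
I_n(0)=\frac4\pi\int_{\mathbb R}\hat k(\xi)F_n(\ell\cosh^2\xi)\dd\xi .
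\end{equation}
Write $X=\ell\cosh^2\xi$. For $n<0$ the claim follows from \eqref{kplus} and the classical cosine transform $\int_0^\infty H_n(x)\cos(x\sqrt X)\dd x=2\pi F_n(X)$ (see \cite[6.671]{GR}).

For $n>0$ we insert a factor $e^{-vx}$ in $I_n(0)$ and let $v\to0^+$. With $\beta=v+i\sqrt X$, formula \cite[6.611.1]{GR} gives
$$
\int_0^\infty e^{-\beta x}H_n(x)\dd x=\frac{2\pi\sin\bigl(2\mu\arsinh(\beta/\sqrt n)\bigr)}{\sinh(\pi\mu)\sqrt{\beta^2+n}} .
$$
This is $O(|X-n|^{-1/2})$, which is locally integrable in $\xi$ because $n\neq\ell$. If $X<n$, the limit is purely imaginary. If $X>n$, then $\arsinh(\beta/\sqrt n)$ tends to $\log\frac{\sqrt X+\sqrt{X-n}}{\sqrt n}+\frac{\pi i}2$. In both cases the real part of the limit is $2\pi F_n(X)$, and dominated convergence proves \eqref{In0}.

Finally, $\hat k(\xi)=\frac12\sum_\pm\hat w(\xi\pm\frac\nu2)$ and $\hat w$ is even. This gives \eqref{od}.
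\end{proof}

\section{Removal of the continuous spectrum}

From now on $f$, $\delta$, $T$, $P$ and $L$ are as in Proposition \ref{p3}, and implied constants may depend on $\delta$. In \eqref{w} we take
$$
U=\Lambda^{16/35+\delta},\qquad B=\lceil400/\delta\rceil .
$$
For a prime $p$ let $a=\log(p/p_-)$ and $b=\log(p_+/p)$. Since $\eta_t(p)=2\cos(t\log p)$, the addition formulae give
\begin{equation}\label{kill}
\sin((a+b)t)\,\eta_t(p)-\sin(bt)\,\eta_t(p_-)-\sin(at)\,\eta_t(p_+)=0
\end{equation}
for all $t$. Let $\theta_p(h)$ be the left side of \eqref{kill} with $t$ and $\eta_t$ replaced by $t_h$ and $\lambda_h$. Define
$$
R_p(v)=\frac{2\pi^2\sqrt p}{\hat w(0)}\sum_{h\in\cB(T)}\alpha_hw(t_h)\sin((a+b)t_h)\,\theta_p(h)\,v_h .
$$
Let $p\in(L,2L]$ be close. When $v=v_T(f)$, the convexity bound and the decay of $w$ allow us to extend the sum to all $h$. By \eqref{kill}, we may add the corresponding integral over the continuous spectrum, since it is zero. Writing the products of sines in terms of cosines, we obtain
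\begin{align}\label{six}
\frac{\hat w(0)}{\pi^2\sqrt p}R_p(v_T(f))={}&\mathcal M(p,0)-\mathcal M(p,2a+2b)-\mathcal M(p_-,a)+\mathcal M(p_-,a+2b)\\
\nonumber&-\mathcal M(p_+,b)+\mathcal M(p_+,2a+b)+O(1).
\end{align}
In what follows $(\ell,\nu)$ denotes any one of these six pairs, regarded as a function of $p$. We always have $L/2\leq\ell\leq3L$ and $\nu\ll P/L$. Except for the first pair, we also have $\nu\gg1/L$.

\begin{lemma}\label{diag}
There is a number $d_f\geq\log U-O(1)$ such that
$$
\mathcal D(p,0)=\frac{\hat w(0)}{\pi^2\sqrt p}\lambda_f(p)(d_f-\log p).
$$
For the other five pairs, the sum of $|\mathcal D(\ell,\nu)|$ over close $p\in(L,2L]$ is $O(PUL^{3/2})$.
\end{lemma}

\begin{proof}
Take $d_f=\hat w(0)^{-1}\int w(t)(D(t)+2\gamma-\log4\pi^2)\dd^*t$, and note that $D(t)\geq\log(1+|t|)-O(1)$. Next, $D'(t)\ll\sum_\pm(1+|t\pm\mu|)^{-1}$. So the factor multiplying $\cos(\nu t)\dd t$ in the integral defining $\mathcal D$ has total variation $O(U\cL)$. One integration by parts gives $\mathcal D(\ell,\nu)\ll|\lambda_f(\ell)|U\sqrt L\,\cL$ for $\nu\gg1/L$. Now use \eqref{rs}.
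\end{proof}

\section{The $J$-Bessel terms}

Write $X=\ell\cosh^2(\xi+\frac\nu2)$, so that $X\geq\ell$.

\begin{lemma}\label{Jb}
We have $\mathcal J(\ell,\nu)\ll PU\sqrt L$.
\end{lemma}

\begin{proof}
For $0<n<\ell$ the integral in \eqref{od} is $O(U(\ell-n)^{-1/2})$. By Cauchy's inequality and \eqref{rs}, these terms contribute $O(PU\sqrt L)$.

For $n>\ell$ the integrand vanishes unless $X>n\geq\ell+1$. This forces $|\xi|\gg L^{-1/2}$. As $L\leq U$, Lemma \ref{what} then gives $\hat w(\xi)\ll U^{2-B}(\ell/X)^B$. Moreover $|\mathrm dX/\mathrm d\xi|=2\sqrt{X(X-\ell)}\geq1$. So the integral is
$$
\ll U^{2-B}\int_n^\infty\Bigl(\frac\ell X\Bigr)^B\frac{\dd X}{\sqrt{X-n}}\ll U^{2-B}\Bigl(\frac\ell n\Bigr)^B\sqrt n,
$$
and these terms contribute $O(1)$.
\end{proof}

\section{The $K$-Bessel terms}

Estimated term by term, $\mathcal K$ is of size about $\Lambda/\sqrt L$, against a main term of size $U^2/\sqrt L$. This would require $U>\Lambda^{1/2}$. The extra saving comes from the following lemma, which is a discrete relative of the estimates for multilinear oscillatory integrals in \cite{CLTT}.

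\begin{lemma}\label{tri}
Let $1\leq L\leq N$ and $Z>0$. Let $\Phi$ be a smooth real function on the rectangle $[L/2,3L]\times[N,2N]$ satisfying
$$
|\partial_2^2\,\partial_1(\partial_1-\partial_2)\Phi|\asymp ZL^{-2}N^{-2}.
$$
Suppose $|a_\ell|,|c_m|\leq1$ and $\sum|b_n|^2\leq N$. Then, summing over the integer points of the rectangle,
$$
S:=\sum_{\ell,n}a_\ell b_nc_{\ell+n}e^{i\Phi(\ell,n)}\ll LN\Bigl(\frac1L+\frac{\sqrt Z}N+\frac1{\sqrt Z}\Bigr)^{1/4}.
$$
\end{lemma}

\begin{proof}
All sums are restricted so that the arguments of $\Phi$ lie in the rectangle. Put $\Phi_r(\ell,n)=\Phi(\ell+r,n)-\Phi(\ell,n)$. Apply Cauchy's inequality in $n$, expand the square, and set $m=\ell+n$. This gives
$$
|S|^2\leq N\sum_{|r|\leq3L}\ \sum_{m\leq5N}\Bigl|\sum_\ell a_{\ell+r}\bar a_\ell\,e^{i\Phi_r(\ell,m-\ell)}\Bigr| .
$$
A second application, in $r$ and $m$, gives
$$
|S|^4\ll LN^3\sum_{|r|,|j|\leq3L}\sum_\ell\Bigl|\sum_ne^{i\psi(n)}\Bigr|,\qquad\psi(n)=\Phi_r(\ell+j,n-j)-\Phi_r(\ell,n),
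$$
where $n$ runs over an interval. The terms with $rj=0$ contribute $O(L^2N)$ to the multiple sum. For the others,
$$
\psi''(n)=\int_0^j\!\!\int_0^r\bigl(\partial_2^2\partial_1(\partial_1-\partial_2)\Phi\bigr)(\ell+s+t,n-s)\dd t\dd s
$$
has size $|rj|ZL^{-2}N^{-2}$. Van der Corput's second derivative estimate bounds the sum over $n$ by
$$
O\Bigl(\frac{\sqrt{|rj|Z}}L+\frac{LN}{\sqrt{|rj|Z}}\Bigr).
$$
Summing over $r$, $j$ and $\ell$ gives $O(L^3(\sqrt Z+N/\sqrt Z))$, and the lemma follows.
\end{proof}

\begin{lemma}\label{Kb}
We have
$$
\sum_{\substack{L<p\leq2L\\ p\ \mathrm{close}}}|\mathcal K(\ell,\nu)|\ll P^6L\bigl(UL^{1/2}+\Lambda L^{-3/4}+\Lambda^{1/2}U^{5/8}L^{-1/8}\bigr).
$$
\end{lemma}

\begin{proof}
Replace $n$ by $-n$, so that now $n\geq1$. Then
$$
F_{-n}(X)=n^{-1/2}F(X/n),\qquad F(z)=\frac{\cos(2\mu\arsinh\sqrt z)}{\sqrt{1+z}} .
$$
Put $N_0=P^4\mu^2/(U^2L)$, and let $C_0$ be a large absolute constant. We divide the sum over $n$ into three ranges.

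\emph{The range $n>N_0$.} The function $F$ is holomorphic off $(-\infty,-1]$. It is $O(1)$ on the disc with centre $z>0$ and radius $\sqrt z/(2\mu)$. Indeed, if $z\leq\mu^{-2}$ the argument of the cosine is bounded on this disc. If $z>\mu^{-2}$ the radius is less than $z/2$, and the argument is real at the centre and has derivative $O(\mu/\sqrt z)$. Cauchy's estimates therefore give
$$
F_{-n}^{(j)}(X)\ll_jn^{-1/2}\bigl(\mu/\sqrt{nL}\bigr)^j\qquad(X\geq\ell).
$$
Expand $F_{-n}(X)$ about $X_0=\ell\cosh^2\frac\nu2$, with remainder of order $B-1$. The Taylor polynomial is a linear combination of the functions $e^{2j\xi}$ with $|j|\leq B-2$. By Lemma \ref{what} it integrates to zero against $\hat w$. Also
$$
|X-X_0|=\ell\,|\sinh\xi\,\sinh(\xi+\nu)|\ll\frac PU(1+U|\xi|)^2e^{2|\xi|}.
$$
Hence the integral in \eqref{od} is
$$
\ll\frac U{\sqrt n}\Bigl(\frac{P\mu}{U\sqrt{nL}}\Bigr)^{B-1}=\frac U{\sqrt n}\,P^{1-B}\Bigl(\frac{N_0}n\Bigr)^{(B-1)/2}.
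$$
Since $N_0\leq\Lambda$ and $P^{B-1}\geq\Lambda^3$, this range contributes $O(1)$ for each $p$.

\emph{The range $n\leq\min(C_0L,N_0)$.} Here the integral is $O(U/\sqrt L)$. By \eqref{rs} the contribution is $O(PU\sqrt L)$ for each $p$.

\emph{The range $C_0L<n\leq N_0$.} Since $U/L\geq\Lambda^{4/35}$, Lemma \ref{what} lets us restrict to $|\xi|\leq1/L$, with error $O(1)$ for each $p$. Then $X=\ell+O(1)$. So we may replace the amplitude $(X+n)^{-1/2}$ by $(\ell+n)^{-1/2}$, with error $O(PU)$ for each $p$.

Fix $\xi$. Fix also the two gaps $p-p_-$ and $p_+-p$, for which there are at most $P^2$ choices. Then $\ell-p$ is constant, and $\nu=\nu(\ell)$ for a smooth function satisfying $\nu^{(j)}(x)\ll_jPL^{-1-j}$ on $[L/2,3L]$. Restrict $n$ to $(N,2N]$, where $C_0L\leq N\leq N_0$. The argument of the cosine is $\Phi(\ell,n)$, with
$$
\Phi(x_1,x_2)=2\mu\arsinh\frac{\rho(x_1)}{\sqrt{x_2}},\qquad\rho(x)=\sqrt x\,\cosh\Bigl(\xi+\frac{\nu(x)}2\Bigr).
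$$
The function $\rho$ and its first two derivatives agree with those of $\sqrt x$ up to factors $1+O(P^2/L^2)$. Differentiating the power series of $\arsinh$ term by term, we get
$$
\partial_2^2\partial_1(\partial_1-\partial_2)\Phi=-\frac38\,\mu\,x_1^{-3/2}x_2^{-5/2}\Bigl(1+O\Bigl(\frac LN+\frac{P^2}{L^2}\Bigr)\Bigr).
$$
For $C_0$ large, Lemma \ref{tri} thus applies to $\pm\Phi$ with $Z=\mu\sqrt{L/N}$. We choose $a_\ell\in\{0,\pm1\}$ so as to select the relevant primes and remove the absolute values. Up to normalizing factors $O(\Lambda^\varepsilon)$, we take $b_n=\lambda_f(n)$ for $n$ in the range considered and $c_m=\tau(m)\sqrt{N/m}$ for $N\leq m\leq5N$.

After integration against $|\hat w|$, the contribution of this block is
\begin{align*}
&\ll\Lambda^\varepsilon LU\sqrt N\Bigl(\frac1L+\frac{\sqrt Z}N+\frac1{\sqrt Z}\Bigr)^{1/4}\\
&\ll\Lambda^\varepsilon LU\bigl(N^{1/2}L^{-1/4}+\mu^{1/8}L^{1/16}N^{3/16}+\mu^{-1/8}L^{-1/16}N^{9/16}\bigr)\\
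&\ll\Lambda^\varepsilon P^3L\bigl(\mu L^{-3/4}+\mu^{1/2}U^{5/8}L^{-1/8}+\mu U^{-1/8}L^{-5/8}\bigr),
\end{align*}
where the last step uses $N\leq N_0$. The third term is at most the first, and $\mu\leq\Lambda$. Summing over dyadic $N$ and over the gaps proves the lemma.
\end{proof}

Finally we insert Lemmas \ref{exact}, \ref{diag}, \ref{Jb} and \ref{Kb} into \eqref{six}, and recall that $\hat w(0)\asymp U^2$. The sum in Proposition \ref{p3} is then
$$
\ll P^6L\Bigl(\frac LU+\frac\Lambda{U^2L^{1/4}}+\frac{\Lambda^{1/2}L^{3/8}}{U^{11/8}}\Bigr)\ll P^6L\bigl(\Lambda^{-4/35}+\Lambda^{-7\delta/4}+\Lambda^{-11\delta/8}\bigr)\ll L\Lambda^{-\delta}.
$$
This proves Proposition \ref{p3}, and with it both theorems.

\end{document}
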